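# A short proof of Bihan's rule of signs for polynomial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bihan recently extended Descartes' rule of signs to systems of $n$ equations in $n$ variables with any number of monomials. We give a short, self-contained proof. It rests on Rolle's theorem and on one determinant, which acts as a derivative along every curve in the argument. It uses no topological degree, no restriction formulas and no earlier rule for circuits. It also removes the nondegeneracy hypothesis (G) from the theorem.

## 1. Introduction

Let $n,k\ge1$ and $N=n+k+1$. Let $a_1,\dots,a_N$ affinely span $\mathbb R^n$, and let $C$ be a real $n\times N$ matrix. We count the nondegenerate solutions of

$$C\,(x^{a_1},\dots,x^{a_N})^{T}=0,\qquad x\in\mathbb R^n_{>0}.\tag{1}$$

**Known results.** Khovanskii [K] bounded their number in terms of $n$ and $k$. Bihan and Sottile [BS1] obtained the bound $\frac{e^2+3}{4}2^{\binom k2}n^k$. Wang and Wang [WW] recently lowered the constant to $3/2$ for $n\ge2$.

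For circuits ($k=1$), bounds depending on signs are due to Bihan and Dickenstein [BD] and, in optimal form, to Bihan, Dickenstein and Forsgård [BDF]. Bihan [B, Theorem 1] extended both rules to all $k$. To my knowledge, his is the only previous proof of this extension. His later papers [B2, B3] treat circuits and the signed count of solutions.

Bihan's theorem assumes a condition (G): on every flat of a hyperplane arrangement, the common zeros of certain iterated Jacobians are nondegenerate. Condition (G) is not shown in [B] to hold generically. Nor can it be removed there by perturbing the Jacobians, because the proof needs exact identities between them [B, end of §10].

**What is new.** We prove the same bounds by a much shorter argument, and without (G). We work in the $N$ monomial coordinates, where nothing lies at infinity. We use the Jacobians only through properties that survive perturbation. The main parts of the proof in [B] are replaced as follows.

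| In [B] | Here |
|---|---|
| Cauchy–Binet expansions, reduced systems, two restriction theorems, chart independence (§§4, 7–9) | One linear algebra lemma (Lemma 3) |
| Boundary degree of bounded and unbounded chambers (§§5, 8) | Counting endpoints of intervals (§4.4) |
| Stiemke's lemma and contraction arguments (§§6, 10) | A monomial change of coordinates (Lemma 4) |
| The circuit rules, quoted from [BD, BDF] | A direct use of Rolle's theorem (Lemma 5) |

**Credit.** The bounds and the inequality in Proposition 2(b) are Bihan's. The use of Gale duality and iterated Jacobians comes from [BS1], following [K], and perturbing the Jacobians comes from [BS2]. Our determinant is a toric Jacobian. It is a homogeneous version of the Jacobians that [B] attributes to Sottile. Arcs on which a logarithm has the same infinite limit at both ends are also used in [WW, Lemma 4.2], for bounds independent of signs. Lemma 5 is proved by Laguerre's classical method [PS, Part V].

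Beyond calculus and linear algebra, we use Sard's theorem and its parametric form, the classification of compact 1-manifolds, and Bézout's inequality.

## 2. The theorem

The definitions in this section are those of [B], in lighter notation.

**Minors.** Let $A$ be the matrix with columns $(1,a_i)$. Let $B$ be an $N\times k$ matrix whose columns $b_1,\dots,b_k$ form a basis of $\ker A$. Each $b_l$ is orthogonal to $\mathbf 1=(1,\dots,1)$.

For a set $S$ of $j\le k$ indices, let $[S]$ be the minor of $B$ on the rows $S$, in increasing order, and the first $j$ columns. Put $[\emptyset]=1$. Let $[S,i]$ be the minor on the rows $S$ followed by the row $i$, and the first $j+1$ columns. We assume:

**(U)** All maximal minors of $C$ and all minors $[S]$ are nonzero.

This is equivalent to the conjunction of the hypotheses (R), (U$_D$) and (U$_B$) of [B].

**Chambers.** Let $V=\ker C\subset\mathbb R^N$. By (U), $\dim V=k+1$ and any $k+1$ of the coordinates $z_1,\dots,z_N$ are linearly independent on $V$. So for $|S|\le k$ the *flat*

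$$\Lambda_S=\{z\in\mathbb P(V): z_s=0\text{ for }s\in S\}$$

has dimension $k-|S|$. Its *chambers* are the connected components of the subset where no other coordinate vanishes. A *facet* of a chamber $Q$ of $\Lambda_S$ is a chamber of some $\Lambda_{S\cup\{i\}}$, $i\notin S$, contained in $\overline Q$. Call the facet *positive* or *negative* according to the sign of $[S,i]$. For a function $f$ on chambers, let $f_+(Q)$ and $f_-(Q)$ be the sums of $f$ over the positive and the negative facets of $Q$.

Let $\Delta$ be the chamber of $\mathbb P(V)$ given by the positive vectors. We assume it is nonempty, since otherwise (1) has no solution. Let $\Delta_S$ be the chamber of $\Lambda_S$ contained in $\overline\Delta$, if there is one. Let $\mathcal S_j$ be the family of $j$-element sets $S$ such that $\Delta_S$ exists and the vectors $(B_{s1},\dots,B_{s,j-1})$, $s\in S$, positively span $\mathbb R^{j-1}$.

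**Lines.** Let $Q$ be a chamber of a line $\Lambda_S$. Go around the line from one end of $Q$ to the other, staying outside $Q$. Let $z_{q_0},\dots,z_{q_{n+1}}$ be the coordinates outside $S$, in the order in which they vanish. Put

$$\gamma_p=[S,q_p],\qquad \mu_p=\gamma_0+\dots+\gamma_p,\qquad U(Q)=\operatorname{var}(\mu_0,\dots,\mu_n),$$

where $\operatorname{var}$ counts sign changes, ignoring zeros. The rows of $B$ sum to zero, so $\mu_{n+1}=0$. Hence $U(Q)$ does not depend on the direction of travel.

**The recursion.** Put $\ell=u=1$ on chambers of dimension $0$. For a chamber $Q$ of dimension $d\ge1$, put

$$\ell(Q)=\Big\lceil\tfrac12\max\big(0,\ \ell_+(Q)-u_-(Q),\ \ell_-(Q)-u_+(Q)\big)\Big\rceil,$$

$$u(Q)=n^d2^{\binom d2}-\sum_{Q'\ne Q}\ell(Q'),$$

where $Q'$ runs over the other chambers of the same flat. Define $\ell^*$ and $u^*$ by the same recursion, except that $u^*(Q)=U(Q)$ when $d=1$.

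Finally, let $A_j$ be a *lifting* of $A$: a matrix obtained by adding $k-j$ rows to $A$ so that its kernel is spanned by $b_1,\dots,b_j$. Thus $A_k=A$.

**Theorem 1.** *Assume* (U). *Then $u^*\le u$ on every chamber, and the number of nondegenerate solutions of* (1) *is at most*

$$u^*(\Delta)+\frac12\sum_{j=1}^k\sum_{S\in\mathcal S_j}u^*(\Delta_S)\ \le\ u(\Delta)+\frac12\sum_{j=1}^k\sum_{S\in\mathcal S_j}u(\Delta_S).$$

*The second bound depends only on the oriented matroids of $C$, $A$ and $A_1,\dots,A_{k-1}$. The first depends in addition on the signs of partial sums of signed maximal minors of $A$ along the lines.*

In [B], the numbers $u^*(Q)$ are also shown to bound the numbers of zeros of the "reduced Jacobians". We do not need this fact, but we recover it in Section 5.

## 3. Proof of the theorem

We lift everything to the unit sphere $\Sigma$ of $V$, so that *forms* (real homogeneous polynomials in $z_1,\dots,z_N$) become functions. A chamber lifts to two antipodal, relatively open, convex spherical polytopes. We may use either lift when counting zeros of forms. For $\Delta$ we use the positive one.

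### 3.1. Gale duality

For $z\in\mathbb R^N_{>0}$ put $\psi_l(z)=\sum_iB_{il}\log z_i$ and $\psi=(\psi_1,\dots,\psi_k)$. Then $\psi(z)=0$ if and only if $\log z$ lies in the row space of $A$. So the map $x\mapsto(x^{a_i})_i$, followed by normalization, is a diffeomorphism from $\mathbb R^n_{>0}$ onto the submanifold $\{\psi=0\}$ of the unit sphere of $\mathbb R^N$. The nondegenerate solutions of (1) correspond to the transversal intersections of this submanifold with $\Sigma$. These are the nondegenerate zeros of $\psi|_\Delta$.

Fix any finite number $\nu$ of them. For all $c\in\mathbb R^k$ near $0$, the equation $\psi=c$ has at least $\nu$ solutions in $\Delta$. By Sard's theorem, we can choose such a $c$ so that $(c_1,\dots,c_j)$ is a regular value of $(\psi_1,\dots,\psi_j)|_\Delta$ for every $j$. Put

$$Y_j=\{z\in\Delta:\psi_1=c_1,\dots,\psi_j=c_j\}.$$

Then $Y_0=\Delta$ and $\#Y_k\ge\nu$.

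We treat these level sets and the chambers together. A *piece of codimension $j$* is either $Y_j$ or a chamber of a flat $\Lambda_S$ with $|S|=j$. Given forms $h_1,\dots,h_k$ and a piece $M$ of codimension $j$, put

$$Z(M)=\#\{z\in M:h_{j+1}(z)=\dots=h_k(z)=0\}.$$

The following proposition is proved in Section 4.

**Proposition 2.** *There are forms $h_m$ of degree $2^{k-m}n$, $1\le m\le k$, for which all $Z(M)$ are finite and:*

- **(a)** *$0$ is a regular value of $(h_m,\dots,h_k)|_M$ for every $m$ and every piece $M$;*
- **(b)** *$Z(Q)\ge\frac12|Z_+(Q)-Z_-(Q)|$ for every chamber $Q$ of positive dimension;*
- **(c)** *$Z(Y_{m-1})\ge Z(Y_m)-\frac12\sum_{S\in\mathcal S_m}Z(\Delta_S)$ for every $m$;*
- **(d)** *$Z(Q)\le U(Q)$ for every chamber $Q$ of dimension $1$.*

### 3.2. The first bound

Bézout's inequality says that $d$ forms on $\mathbb{CP}^d$ have at most as many isolated common zeros as the product of their degrees [F, §12.3]. By (a), the zeros counted by $Z(Q)$ are nondegenerate, hence isolated in the complexified flat. Summing over the chambers of a flat of dimension $d$ gives

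$$\sum_QZ(Q)\le n\cdot2n\cdots2^{d-1}n=n^d2^{\binom d2}.\tag{2}$$

We show $\ell^*\le Z\le u^*$ on all chambers, by induction on their dimension $d$. For $d=0$ all three numbers equal $1$. Let $d\ge1$. Since $Z$ is an integer, (b) and the induction hypothesis give $Z\ge\ell^*$ on all chambers of dimension $d$. Then $Z\le u^*$ follows from (d) if $d=1$, and from (2) if $d\ge2$.

Adding the inequalities (c) gives

$$\nu\le Z(Y_k)\le Z(\Delta)+\frac12\sum_{j=1}^k\sum_{S\in\mathcal S_j}Z(\Delta_S).$$

Since $Z\le u^*$, the first bound follows.

### 3.3. The remaining assertions

Let $Q$ be a chamber of a line. Then $\ell(Q)=\ell^*(Q)$ equals $1$ if the two facets of $Q$ have the same sign, and $0$ otherwise. Applying this to the other $n+1$ chambers of the line gives

$$u(Q)=\operatorname{var}(\gamma_0,\dots,\gamma_{n+1})-1.$$

In the sequence $0,\mu_0,\dots,\mu_n,0$, keep the two outer zeros and $U(Q)+1$ nonzero terms of alternating signs. The $U(Q)+2$ successive differences alternate in sign, and they are sums over consecutive blocks of the $\gamma_p$. So $\operatorname{var}(\gamma)\ge U(Q)+1$, that is, $u^*(Q)\le u(Q)$. The recursion is monotone, so $\ell^*\ge\ell$ and $u^*\le u$ follow in all dimensions.

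The chambers and their incidences are read from the sign vectors of $\ker C$, hence from the oriented matroid of $C$. The classical duality of Plücker coordinates gives constants $\kappa_j\ne0$ such that

$$[S]=\kappa_j(-1)^{\sum_{s\in S}s}\det(A_j\text{ without the columns }S)\qquad(|S|=j).$$

The recursion for $\ell$ and $u$ uses only the signs of these minors. It is symmetric in positive and negative facets, so the sign of $\kappa_j$ does not matter. By Cramer's rule, $S=\{s_1<\dots<s_j\}$ satisfies the spanning condition if and only if all $(-1)^p[S\setminus\{s_p\}]$ have the same sign. The starred recursion uses in addition only the numbers $U(Q)$. This proves Theorem 1, given Proposition 2. ∎

## 4. Proof of Proposition 2

We choose $h_k,\dots,h_1$ in this order. Suppose that $h_{m+1},\dots,h_k$ have been chosen and satisfy (a), and put

$$X=\{z\in\Sigma:h_{m+1}=\dots=h_k=0\}.$$

For $m=k$ this is $\Sigma$. By (a), $X$ is a compact $m$-manifold transversal to every piece. So it misses the pieces of codimension greater than $m$. It meets those of codimension $m$ in isolated points, and those of codimension $m-1$ in smooth curves.

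### 4.1. The determinant

Let $g_1,\dots,g_r$ be the $n$ entries of $Cz$ followed by $h_{m+1},\dots,h_k$, so that $m+r+1=N$. Write $\theta g=(z_i\,\partial g/\partial z_i)_{i=1}^N$, and let $e_N$ be the last standard basis vector. Define the $N\times N$ determinant, listed by rows,

$$J=\det(b_1,\dots,b_m,\ \theta g_1,\dots,\theta g_r,\ e_N).\tag{3}$$

It is a form of degree $\sum_l\deg g_l=2^{k-m}n$. We will take $h_m$ close to $J$.

On each piece $M$ of codimension $m-1$, define a function

$$\phi=\begin{cases}\psi_m&\text{if }M=Y_{m-1},\\[2pt] \sum_{i\notin S}[S,i]\log|z_i|&\text{if $M$ is a chamber of }\Lambda_S.\end{cases}$$

**Lemma 3.**

1. *At a point of $X$ in a piece of codimension $j$, the vectors $b_1,\dots,b_j,\theta g_1,\dots,\theta g_r,e_N$ are linearly independent.*
2. *Let $M$ be a piece of codimension $m-1$, and let $z(t)$ be a regular parametrization of an arc in $X\cap M$. Then $\frac d{dt}\phi(z(t))$ equals $J(z(t))$ times a smooth nowhere vanishing function.*

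*Proof.* (1) On $Y_j$, transversality says that the gradients of $\psi_1,\dots,\psi_j,g_1,\dots,g_r$ are independent. Multiplying their $i$-th coordinates by $z_i\ne0$ gives $b_1,\dots,b_j,\theta g_1,\dots,\theta g_r$.

On a chamber of $\Lambda_S$, transversality says that the gradients of the $g_l$ in the variables outside $S$ are independent. So the $\theta g_l$ are independent. Their coordinates in $S$ vanish, whereas the restrictions of $b_1,\dots,b_j$ to $S$ are independent because $[S]\ne0$.

In both cases the first $j+r$ vectors are independent. By Euler's identity they are all orthogonal to $\mathbf 1$, and $e_N$ is not.

(2) We define a logarithmic velocity $\xi(t)\in\mathbb R^N$ orthogonal to $b_1,\dots,b_{m-1}$. On $Y_{m-1}$, take $\xi_i=z_i'/z_i$. On a chamber of $\Lambda_S$, use this formula for $i\notin S$. The orthogonality conditions then determine the other $m-1$ coordinates, since $[S]\ne0$.

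We have $\langle\theta g_l,\xi\rangle=\frac d{dt}g_l(z(t))=0$. Also $\xi\notin\mathbb R\mathbf 1$, since $z'$ is nonzero and orthogonal to $z$. So $\xi-\xi_N\mathbf 1$ is a nonzero vector orthogonal to the $N-1$ rows of (3) other than $b_m$. These rows are independent by part 1. Hence $\xi-\xi_N\mathbf 1$ is a smooth nonzero multiple $\rho(t)$ of the vector of cofactors of the row $b_m$, and

$$\langle b_m,\xi\rangle=\rho J.$$

On $Y_{m-1}$, the left side is $\phi'$. On a chamber of $\Lambda_S$, the vector $([S,i])_{i=1}^N$ vanishes on $S$. Expanding the minors along their last row shows that it equals $[S]b_m$ plus a combination of $b_1,\dots,b_{m-1}$. So $\phi'=[S]\langle b_m,\xi\rangle$. ∎

### 4.2. The ends of the level curve

**Lemma 4.** *Let $K=X\cap Y_{m-1}$. Then $\overline K$ is a compact topological 1-manifold with boundary*

$$\overline K\setminus K=\bigcup_{S\in\mathcal S_m}X\cap\Delta_S,$$

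*and $|\psi_m|\to\infty$ at each boundary point.*

*Proof.* The smooth curve $K$ is closed in $\Delta$. So it suffices to describe it near a point $z^0\in X\cap\Delta_S$, where $1\le|S|\le m$. Put $j=|S|$.

Since $[S]\ne0$, the span of $b_1,\dots,b_j$ has a basis $(v^s)_{s\in S}$ whose restriction to $S$ is the standard basis of $\mathbb R^S$. Put

$$w_s=z_s\prod_{i\notin S}z_i^{v^s_i}\qquad(s\in S).$$

Near $z^0$, the function $w_s$ is $z_s$ times a smooth positive function. On $\Delta$, $\log w_s$ is a linear combination of $\psi_1,\dots,\psi_j$.

If $j<m$, then $w_s$ is a positive constant on $K$ and vanishes at $z^0$. So $z^0\notin\overline K$.

Let $j=m$. By transversality, the $z_s$, $s\in S$, are local coordinates on $X$ at $z^0$, and hence so are the $w_s$. In the coordinates $y_s=\log w_s$, the part of $X\cap\Delta$ near $z^0$ is an orthant $\{y_s<-R\text{ for all }s\}$, on which

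$$\psi_l=\sum_{s\in S}B_{sl}\,y_s\qquad(l\le m).$$

As $[S]\ne0$, the curve $K$ is here the intersection of the orthant with an affine line, on which $\psi_m$ is affine and nonconstant. The direction of the line is the linear relation, unique up to scale, among the vectors $(B_{s1},\dots,B_{s,m-1})$, $s\in S$.

Now $z^0\in\overline K$ if and only if all the $y_s$ tend to $-\infty$ together along the line. This means that the relation can be taken with positive coefficients, that is, $S\in\mathcal S_m$. In that case $K$ is near $z^0$ a single half-line ending at $z^0$, along which $|\psi_m|\to\infty$. ∎

### 4.3. The bound on a line

**Lemma 5.** *Let $m=k$, and let $Q$ be a chamber of a line. Then $\phi'$ has at most $U=U(Q)$ zeros in $Q$, counted with multiplicity.*

*Proof.* Choose a projective coordinate $t$ such that $Q=(0,\infty)$ and $z_{q_p}$ vanishes at $t=-t_p$, where $0=t_0<t_1<\dots<t_{n+1}=\infty$. Let $\mu(s)=\mu_p$ for $t_p<s<t_{p+1}$. Since $\sum_p\gamma_p=0$, we have $\phi=\text{const}+\sum_{p=0}^n\gamma_p\log(t+t_p)$. Therefore

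$$\phi'(t)=\sum_{p=0}^n\frac{\gamma_p}{t+t_p}=\int_0^\infty\frac{\mu(s)}{(t+s)^2}\,ds.$$

Choose $s_1,\dots,s_U>0$ such that $\mu(s)(s-s_1)\cdots(s-s_U)$ does not change sign, and put

$$f_p(t)=\int_0^\infty\frac{\mu(s)(s-s_1)\cdots(s-s_p)}{(t+s)^{p+2}}\,ds\qquad(0\le p\le U).$$

Differentiation under the integral sign gives

$$\big((t+s_{p+1})^{p+2}f_p\big)'=(p+2)(t+s_{p+1})^{p+1}f_{p+1}.$$

By Rolle's theorem, $f_p$ has at most one more positive zero than $f_{p+1}$, counting multiplicities. The function $f_U$ has none, since $\mu_0\neq0$. So $f_0=\phi'$ has at most $U$. ∎

### 4.4. The choice of $h_m$

Let $M$ be a piece of codimension $m-1$. Call an open arc in $X\cap M$ a *turning arc* if $\phi$ is not monotone on it. By Lemma 3, $J$ takes both signs on a turning arc. So, given finitely many turning arcs, every form $h_m$ close enough to $J$ vanishes somewhere on each of them. For (b) and (c), it therefore suffices to find enough disjoint turning arcs in each piece.

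**Condition (b).** Let $Q$ be a chamber of codimension $m-1$. The manifold $X$ is transversal to $Q$ and to its facets, and it misses the smaller faces. So $X\cap\overline Q$ is a finite disjoint union of circles and closed intervals. There are $Z_+(Q)$ endpoints on positive facets and $Z_-(Q)$ on negative facets.

Let $I_+$ and $I_-$ count the intervals with two positive and with two negative endpoints, respectively. The function $\phi$ tends to $-\infty$ at a positive endpoint and to $+\infty$ at a negative one. So the interiors of these intervals are turning arcs. Their number is

$$I_++I_-\ \ge\ |I_+-I_-|=\tfrac12|Z_+(Q)-Z_-(Q)|.$$

**Condition (c).** By Lemma 4, $\overline K$ consists of finitely many circles and exactly $\frac12\sum_{S\in\mathcal S_m}Z(\Delta_S)$ intervals. Mark the $Z(Y_m)$ points of $K$ where $\psi_m=c_m$. They are isolated and stay away from the endpoints, so they are finitely many.

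On an arc between consecutive marked points, $\psi_m$ differs from $c_m$ and tends to $c_m$ at both ends. So it is a turning arc. A circle contains as many such arcs as marked points, and an interval contains at most one fewer. This gives at least $Z(Y_m)-\frac12\sum_{S\in\mathcal S_m}Z(\Delta_S)$ disjoint turning arcs.

**Condition (d).** This concerns only the step $m=k$. Let $Q$ be a chamber of a line. By Lemmas 3(2) and 5, $J$ has at most $U(Q)$ zeros in $Q$, counted with multiplicity. By Lemma 3(1), it does not vanish at the two ends of $Q$. The complex roots of a nonzero binary form vary continuously, so every form close to $J$ has at most $U(Q)$ zeros in $Q$.

**Condition (a).** We use the parametric form of Sard's theorem [GP, Ch. 2, §3]: if a smooth family of real functions on a manifold is a submersion in the point and the parameter jointly, then $0$ is a regular value of almost every member.

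Let $M$ be any piece, and let $h$ range over the forms of degree $2^{k-m}n$. For $z\in X\cap M$, the map $(z,h)\mapsto h(z)$ is a submersion, because $z\ne0$. So for almost every $h$, the value $0$ is regular for all the restrictions $h|_{X\cap M}$, and hence for all the maps $(h,h_{m+1},\dots,h_k)|_M$.

Take for $h_m$ such a form, close enough to $J$ to meet the finitely many requirements above. The inequalities obtained at this step involve only $h_m,\dots,h_k$, so later choices preserve them. This completes the induction. The numbers $Z(Y_m)$, $m\ge1$, were shown above to be finite, and the numbers $Z(Q)$ are finite by (a) and Bézout's inequality. Proposition 2 and Theorem 1 are proved. ∎

## 5. Complement: the unperturbed Jacobians

This section is not used above. It recovers the interpretation of $u^*$ and $u$ given in [B].

Let $\Gamma_k,\dots,\Gamma_1$ be the forms obtained by taking $h_m=J$ at every step. Let $y$ be affine coordinates on $V\cap\{z_N=1\}$. Dividing the $i$-th column of (3) by $z_i$ shows that $\Gamma_m$ restricts to a nonzero constant times

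$$z_1\cdots z_{N-1}\,\det\frac{\partial(\psi_1,\dots,\psi_m,\Gamma_{m+1},\dots,\Gamma_k)}{\partial y}.$$

So these are the Jacobians of [B], up to constants.

Let $|S|=j<k$. The *reduced Jacobians* of [B] on $\Lambda_S$ come from the same construction in the variables $z_i$, $i\notin S$. One uses the vectors $b_{j+1},\dots,b_k$, corrected by combinations of $b_1,\dots,b_j$ so as to vanish on $S$. One also replaces $e_N$ by some $e_t$ with $t\notin S$.

**Corollary 6.** *Under* (U), *the reduced Jacobians have at most $u^*(Q)$ nondegenerate common zeros in a chamber $Q$ of $\Lambda_S$.*

Condition (G) says that all their common zeros in $Q$ are nondegenerate. So under (G) this is the upper bound of [B].

*Proof.* Let $\mathfrak a_m$ be the ideal generated by the entries of $Cz$ and by $\Gamma_{m+1},\dots,\Gamma_k$. For $m>j$ we have three facts.

- The ideal $\mathfrak a_{m-1}$ is generated by $\mathfrak a_m$ and the determinants (3) built from arbitrary forms $g_l\in\mathfrak a_m$. This holds because $\theta(fg)\equiv f\,\theta g \pmod g$.
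- Replacing $e_N$ by $e_t$ does not change these determinants modulo $\mathfrak a_m$. Indeed, with last row $e_N-e_t$, every row sum lies in $\mathfrak a_m$ by Euler's identity.
- With last row $e_t$, with the corrected vectors $b_l$, and with $z_s=0$ for $s\in S$, the matrix is block triangular. Its determinant is $\pm[S]$ times the corresponding reduced determinant.

By downward induction on $m\ge j$, setting $z_s=0$ for $s\in S$ turns $\mathfrak a_m$ into the analogous ideal of the reduced construction. So on $Q$, the reduced Jacobians and the forms $\Gamma_{j+1},\dots,\Gamma_k$ have the same nondegenerate common zeros.

The form $J$ depends continuously on the forms chosen before it. So in Proposition 2 we can take $(h_1,\dots,h_k)$ arbitrarily close to $(\Gamma_1,\dots,\Gamma_k)$. Nondegenerate zeros persist under small perturbations, so their number is at most $Z(Q)\le u^*(Q)$. ∎
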